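\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}

\newcommand{\receiver}{\ensuremath{\mathcal{R}}}
\newcommand{\sender}{\ensuremath{\mathcal{S}}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HIRE}{\text{HIRE}}
\newcommand{\NOHIRE}{\text{NOT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\title{Tight Bounds for the Secretary Recommendation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary recommendation problem of Hahn, Hoefer and Smorodinsky, a sender inspects candidates in random order and advises a receiver, who does the hiring and has interests of her own. For a receiver who maximizes expected utility, the sender was known to recover a fraction between $1/(3\sqrt3)$ and $1/e$ of what she could get if she knew the candidates in advance. We show that the optimal fraction is $1/4$. This holds both when the sender maximizes expected utility and when she maximizes the probability that her best candidate is hired.

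We also settle the variant in which the sender knows the candidates but rejected ones are disclosed to the receiver. Here we raise the guarantee for expected utility from $1/3$ to the optimal $1/2$. Both guarantees hold for every number of candidates and are achieved in polynomial time.
\end{abstract}

\section{Introduction}

A decision maker who interviews $n$ candidates in random order, and has to accept or reject each one on the spot, can hire the best with probability about $1/e$~\cite{Dynkin63}. Often, however, the interviews are conducted by somebody else. Hahn, Hoefer and Smorodinsky~\cite{HHS} model this situation with two agents. A \emph{sender} sees the candidates and makes recommendations according to a mechanism she has committed to. A \emph{receiver} sees the recommendations and hires. Each candidate has one value for each agent, and the mechanism must be \emph{persuasive}: the receiver has to be willing to follow it.

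The benchmark is the \emph{basic scenario}, in which the sender knows the set of candidates from the start. In the \emph{secretary scenario} she does not. The main theorem of~\cite{HHS} states that if both agents maximize expected utility, then the sender still obtains a fraction $1/(3\sqrt3)-o(1)\approx0.192$ of the benchmark. The upper bound given there is the $1/e\approx0.368$ inherited from the classical problem. This leaves open whether having to persuade the receiver makes online selection any harder.

We show that it does, and that the optimal ratio is $1/4$. Sixteen variants of the problem are studied in~\cite{HHS}, and three of them are left without a matching upper bound. We determine the optimal ratio in all three.

\subsection{Related Literature}

The closest work is~\cite{HHS}, and to our knowledge its bounds have not been improved. We take from it the model, the benchmark, the Growing Pareto mechanism, and the plan of bounding how much the benchmark drops when one candidate is deleted. Our mechanism for disclosure modifies its Shrinking Pareto mechanism. The random-order analysis there, and hence here, uses the backward argument of Kesselheim et al.~\cite{KRTV13}.

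The problem is an online form of Bayesian persuasion~\cite{KG11}, whose algorithmic study goes back to Dughmi and Xu~\cite{DX16}. Hahn, Hoefer and Smorodinsky~\cite{HHS20} also consider candidates drawn independently from known distributions. Braun et al.~\cite{BHHS24} study online delegation, where the power to commit lies with the agent who decides. In both models the values come from known distributions, whereas ours are adversarial.

Our impossibility proof combines two familiar tools. One is the folklore device of hiding the maximum in a geometric sequence of unknown length. The other is the linear programming approach to secretary problems of Buchbinder, Jain and Singh~\cite{BJS14}. For comparison, the ratio $1/e$ has recently been shown to survive arbitrary matroid constraints~\cite{Huang26}, but not knapsack constraints~\cite{BCFT26}.

\subsection{Model}

We use the model of~\cite{HHS}. There are $n\ge2$ candidates. Candidate $i\in[n]$ has value $\rho_i\ge0$ for the receiver $\receiver$ and $\xi_i\ge0$ for the sender $\sender$. The candidates arrive in a uniformly random order $\theta_1,\dots,\theta_n$. In round $t$, $\sender$ observes the pair $(\rho(\theta_t),\xi(\theta_t))$ and sends $\HIRE$ or $\NOHIRE$, according to a randomized mechanism fixed in advance. Then $\receiver$ either hires $\theta_t$, which ends the process, or rejects it for good. If nobody is hired, both agents get $0$. In a scenario \emph{with disclosure}, $\receiver$ learns the values of each candidate after rejecting it. Otherwise she observes only the signals.

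Throughout, $\receiver$ maximizes her expected value. A mechanism is \emph{persuasive} on an instance if following the signals is optimal in every round for a receiver who knows the instance and the mechanism. In the \emph{basic scenario} the mechanism may depend on the instance. In the \emph{secretary scenario} it may depend only on $n$, and it must be persuasive on all instances.

A \emph{cardinal} sender maximizes her expected value. An \emph{ordinal} sender maximizes the probability that her unique best candidate $c_\sender$ is hired; her utility is thus obtained by replacing $\xi$ with the indicator of $c_\sender$. We write $\opt$ for the optimal utility of $\sender$ in the basic scenario without disclosure. A mechanism has \emph{ratio} $\gamma$ if it gives $\sender$ at least $\gamma\cdot\opt$ on every instance.

We denote by $T$ the first round with signal $\HIRE$. We write $\Ex[X;E]$ for $\Ex[X\mathbf 1_E]$, $C-i$ for $C\setminus\{i\}$, and $z_+$ for $\max\{z,0\}$.

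\subsection{Results and Techniques}

\paragraph{Secretary Scenario}
For both kinds of sender, the optimal ratio $\gamma_n$ without disclosure satisfies
\[
\frac14\;<\;\frac{\lfloor n^2/4\rfloor}{n(n-1)}\;\le\;\gamma_n\;\le\;\frac14+O\!\left(\sqrt{\frac{\log\log n}{\log n}}\right)
\]
(Theorems~\ref{thm:growing} and~\ref{thm:upper}). The lower bound comes from a sharp analysis of the Growing Pareto mechanism. Deleting a random one of $k$ candidates can hurt the benchmark in three ways: it can remove either of the two candidates in the optimal lottery, and it can raise the average value that $\receiver$ must be offered. Bounding these separately gives the factor $1-3/k$ in~\cite{HHS}. We use the dual solution of the benchmark to charge them against each other and obtain $1-2/k$.

For the upper bound, we let $\receiver$ dislike all candidates that are valuable to $\sender$. Recommending them in some round has to be paid for by also recommending the favorite of $\receiver$ with suitable probability in that same round. The sender therefore has to identify two unknown maxima at once, and a guess at time $t$ is right with probability about $t/n$ for each of them.

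\paragraph{Basic Scenario with Disclosure}
For a cardinal sender, finding the tight ratio is posed as an open question in~\cite{HHS}. We show that it lies between $1/2$ and $1/2+1/n$ (Proposition~\ref{prop:half} and Theorem~\ref{thm:rescaled}). Our mechanism computes the optimal lottery on the remaining candidates and scales it up until one of its entries equals $1$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l||c|c||c}
Scenario & Sender & Lower bound~\cite{HHS} & Upper bound~\cite{HHS} & Optimal ratio\\ \hline\hline
Secretary, no disclosure & cardinal & $1/(3\sqrt3)$ & $1/e$ & $\mathbf{1/4}$\\ \hline
Secretary, no disclosure & ordinal & $1/4$ & $1/e$ & $\mathbf{1/4}$\\ \hline
Basic, with disclosure & cardinal & $1/3$ & $1/2$ & $\mathbf{1/2}$
\end{tabular}
\caption{The three variants left open in~\cite{HHS}, with terms that vanish as $n\to\infty$ omitted. The last column is proved in this paper.}
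\label{tab:results}
\end{table}

\subsection{Overview}

Table~\ref{tab:results} lists the results. Section~\ref{sec:benchmark} contains the estimates on the benchmark that both mechanisms rely on. Section~\ref{sec:secretary} treats the secretary scenario and Section~\ref{sec:disclosure} treats disclosure. We do not determine the exact optimal ratios for fixed $n$. Nor do we address the question from~\cite{HHS} of whether an instance-optimal mechanism with disclosure can be computed in polynomial time.

\section{Cardinal Utility for $\receiver$}

We begin with a convenient form of the incentive constraints used in~\cite{HHS}. Let $\mathcal H_t$ be the information disclosed before round $t$. It is $(\theta_1,\dots,\theta_{t-1})$ with disclosure and empty without.

\begin{lemma}\label{lem:criterion}
Every persuasive mechanism satisfies
\begin{equation}\label{eq:criterion}
\Ex\big[\rho(\theta_t)-\rho(\theta_n);\,T=t \,\big|\, \mathcal H_t\big]\ge0\qquad\text{for all }t<n.
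\end{equation}
Conversely, a mechanism that satisfies~\eqref{eq:criterion} and always sends exactly one $\HIRE$ signal is persuasive.
\end{lemma}

\begin{proof}
The condition is necessary because $\receiver$ can reject $\theta_T$ and wait for $\theta_n$.

For the converse, consider a first deviation in round $t$, and condition on $\mathcal H_t$. Rejecting in round $n$ never helps. Note that $\theta_u$ and $\theta_n$ have the same distribution given everything that happened before round $u$.

Suppose $\receiver$ rejects although $T=t$. All later signals are $\NOHIRE$, so her decision to hire in a round $u>t$ depends only on what happened before round $u$. Any continuation therefore yields at most $\Ex[\rho(\theta_n);T=t]$, which is no gain by~\eqref{eq:criterion}.

Suppose she hires although $T>t$. This yields
\[
\Ex[\rho(\theta_t);T\ge t]-\Ex[\rho(\theta_t);T=t]\;\le\;\Ex[\rho(\theta_n);T\ge t]-\Ex[\rho(\theta_n);T=t]\;=\;\Ex[\rho(\theta_n);T>t].
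\]
Obedience yields $\sum_{u>t}\Ex[\rho(\theta_u);T=u]$, which is at least as large by~\eqref{eq:criterion} for the later rounds.
\end{proof}

\subsection{Benchmark: Basic Scenario without Disclosure}\label{sec:benchmark}

For a nonempty set $C\subseteq[n]$, let $\mu(C)$ be the average of $\rho$ over $C$. A probability vector $x$ on $C$ is a \emph{feasible lottery} for $C$ if $x\cdot\rho\ge\mu(C)$. Define
\[
\opt(C)=\max\{x\cdot\xi : x\text{ is a feasible lottery for }C\}.
\]
It is shown in~\cite{HHS} that $\opt=\opt([n])$.

Fix $C$ with $k=|C|\ge2$, and put
\[
N=k-1,\qquad r_i=\rho_i-\mu(C),\qquad R=\max_{i\in C}r_i,\qquad \delta_i=\mu(C-i)-\mu(C)=-r_i/N .
\]
A lottery on $C-i$ is feasible if and only if its mean $r$-value is at least $\delta_i$. We define the \emph{Pareto lottery} of $C$ as follows. If some point mass is optimal, we take it. Otherwise we take an optimal vertex of the feasible polytope. Such a vertex is supported on two candidates $a,b$, with
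\[
r_a=-p<0<q=r_b,\qquad x_a=\frac q{p+q},\qquad x_b=\frac p{p+q}.
\]
In this case $\opt(C)>0$, since otherwise the point mass on a maximizer of $\rho$ would be optimal. The next lemma describes what a single deletion can do.

\begin{lemma}\label{lem:estimates}
If the Pareto lottery is a point mass on $b$, then
\begin{equation}\label{eq:point}
\sum_{i\ne b}\opt(C-i)\ge(k-2)\opt(C).
\end{equation}
Otherwise, scale $\xi$ so that $\opt(C)=1$. There are numbers $\lambda,w\ge0$ with $\lambda R+w=1$, numbers $U,f_a,f_b\in[0,1]$, and a number $0\le W\le(R-p)_+$ such that
\begin{align}
\sum_{i\ne a,b}\opt(C-i)&\ge k-2+\lambda\,\frac{p-q}N-\lambda W-wU,\label{eq:others}\\
\opt(C-a)\ge f_a&\ge wU+\lambda(R-q)-\lambda\Big(\frac pN-q\Big)_+,\label{eq:a}\\
\opt(C-b)\ge f_b&\ge\frac{W+q/N}R.\label{eq:b}
\end{align}
Moreover, $f_b\ge q/(p+q)$ whenever $U>0$.
\end{lemma}

\begin{proof}
The $r_i$ sum to zero, and at most $N$ of them are positive. Hence
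\begin{equation}\label{eq:mass}
\sum_i(\delta_i)_+=\sum_i\frac{(r_i)_+}N\le R.
\end{equation}
We also use that $\sum_i(z_i-c)_+\le\big(\sum_i(z_i)_+-c\big)_+$ for all reals $z_i$ and $c\ge0$.

In both cases write $q=r_b\in[0,R]$. Let $u_i=(\delta_i-q)_+/(R-q)$ if $R>q$, and $u_i=0$ if $R=q$. By~\eqref{eq:mass},
\[
\sum_iu_i\le1\qquad\text{and}\qquad u_i(R-q)=(\delta_i-q)_+ .
\]
For $i\ne b$, put probability $1-u_i$ on $b$ and $u_i$ on a maximizer of $r$. If $u_i>0$ then $r_i<0$, so this maximizer is not $i$. The lottery has mean $r$-value $\max\{q,\delta_i\}$ and is thus feasible for $C-i$. Therefore
\begin{equation}\label{eq:keepb}
\opt(C-i)\ge(1-u_i)\xi_b\qquad\text{for all }i\ne b.
\end{equation}
Summing over $i\ne b$ proves~\eqref{eq:point}.

Now consider the second case. By LP duality there is $\lambda\ge0$ such that $\xi_i\le1-\lambda r_i$ for all $i$, with equality for $a$ and $b$. Applied to a maximizer of $r$, this shows $w:=1-\lambda R\ge0$. We have $\xi_a=1+\lambda p$ and $\xi_b=1-\lambda q=w+\lambda(R-q)$. Define
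\[
U=\sum_{i\ne a,b}u_i\le1-u_a,\qquad W=\sum_{i\ne a,b}\Big(\frac{r_i}N-p\Big)_+ .
\]
Then $W\le(R-p)_+$ by~\eqref{eq:mass}.

\emph{Deleting $i\ne a,b$.} We claim that
\[
\opt(C-i)\ge1-\lambda\delta_i-\lambda\Big(\frac{r_i}N-p\Big)_+-wu_i .
\]
If $\delta_i<-p$, the right side equals $\xi_a$, and the point mass on $a$ is feasible. If $-p\le\delta_i\le q$, it equals $1-\lambda\delta_i$, the value of the mixture of $a$ and $b$ with mean $r$-value $\delta_i$. If $\delta_i>q$, it equals $\xi_b-\lambda u_i(R-q)-wu_i=(1-u_i)\xi_b$, and~\eqref{eq:keepb} applies. Since $\sum_{i\ne a,b}\delta_i=(q-p)/N$, summing the claim gives~\eqref{eq:others}.

\emph{Deleting $a$.} Let $f_a=(1-u_a)\xi_b\in[0,1]$. Then $f_a=(1-u_a)w+\lambda(R-q)-\lambda(p/N-q)_+$, so~\eqref{eq:a} follows from~\eqref{eq:keepb} and $U\le1-u_a$.

\emph{Deleting $b$.} Let $f_b$ be the largest probability that a feasible lottery for $C-b$ gives to $a$. Then $\opt(C-b)\ge f_b\xi_a\ge f_b$. The uniform lottery is feasible, so $f_b\ge1/N$. This proves~\eqref{eq:b} if $W=0$.

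Let $R'=\max_{i\ne b}r_i$. If $R'>0$, we can mix $a$ with a candidate attaining $R'$ so that the mean $r$-value is $0>\delta_b$. Hence $f_b\ge R'/(R'+p)$. If $W>0$, then $N\ge2$ and $R\ge R'>Np$, and so
\[
\frac{W+q/N}R\le\frac{(N-1)(R'/N-p)}{R'}+\frac1N=1-\frac{(N-1)p}{R'}\le1-\frac p{R'}\le\frac{R'}{R'+p}\le f_b .
\]
Finally, if $U>0$ then $R>q$. In that case $R'=R$ and $f_b\ge R/(R+p)\ge q/(q+p)$.
\end{proof}

\subsection{Secretary Scenario without Disclosure}\label{sec:secretary}

Let $A_t=\{\theta_1,\dots,\theta_t\}$. Algorithm~\ref{alg:growing} restates the Growing Pareto mechanism of~\cite{HHS}. For an ordinal sender, the lottery of $A_t$ is computed from the indicator of her best candidate in $A_t$. Ties are broken by independent random labels attached to the candidates. We condition on these labels, so the lottery depends only on the set $A_t$ and not on its order.

\begin{algorithm}[t]
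\caption{Growing Pareto Mechanism~\cite{HHS}}\label{alg:growing}
\DontPrintSemicolon
\KwIn{Number of candidates $n$, sample size $1\le s<n$}
Signal $\NOHIRE$ in rounds $1,\dots,s$\;
\For{$t=s+1$ to $n-1$}{
$x\leftarrow$ Pareto lottery of $A_t$\;
With probability $x_{\theta_t}$ signal $\HIRE$ and stop; otherwise signal $\NOHIRE$\;}
Signal $\HIRE$ in round $n$\;
\tcp{after stopping, all further signals are $\NOHIRE$}
\end{algorithm}

The following lemma is from~\cite{HHS}. We include a short proof.

\begin{lemma}\label{lem:growing}
The Growing Pareto mechanism is persuasive. If $s<t<n$ and $x$ is the Pareto lottery of $C$, where $|C|=t$, then
\begin{equation}\label{eq:hire}
\Pr[T=t,\ \theta_t=i\mid A_t=C]=\frac s{t(t-1)}\,x_i\qquad\text{for all }i\in C.
\end{equation}
Moreover, $\Pr[T=n\mid\theta_n]=s/(n-1)$.
\end{lemma}

\begin{proof}
We have $\Pr[T>t\mid A_t=C]=s/t$ for $s\le t<n$. This is clear for $t=s$. For larger $t$, the candidate $\theta_t$ is uniform in $C$, so by induction the probability is $\sum_{i\in C}\frac1t\cdot\frac s{t-1}(1-x_i)=\frac st$. Both formulas follow.

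By~\eqref{eq:hire}, the set $A_t$ is still uniformly distributed given $T=t$. Under this condition, the expectation of $\rho(\theta_t)$ is at least $\Ex[\mu(A_t)]=\mu([n])$, while that of $\rho(\theta_n)$ is $\Ex[\mu([n]\setminus A_t)]=\mu([n])$. So Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:growing}
For every $n\ge2$, the Growing Pareto mechanism with $s=\lfloor n/2\rfloor$ has ratio at least $\frac{\lfloor n^2/4\rfloor}{n(n-1)}>\frac14$, for both cardinal and ordinal senders.
\end{theorem}

The proof rests on the following sharpening of the deletion bound in~\cite{HHS}, which has $k-3$ in place of $k-2$.

\begin{lemma}\label{lem:deletion}
If $|C|=k\ge2$, then $\sum_{i\in C}\opt(C-i)\ge(k-2)\opt(C)$.
\end{lemma}

\begin{proof}
For a point mass this follows from~\eqref{eq:point}. Otherwise, scale so that $\opt(C)=1$. Since $\lambda\le1/R$, inequality~\eqref{eq:b} gives $\opt(C-b)\ge\lambda(W+q/N)$. When we add this to~\eqref{eq:others} and~\eqref{eq:a}, the terms in $U$ and $W$ cancel, leaving
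\[
\sum_{i\in C}\opt(C-i)\ge k-2+\lambda(R-q)+\lambda\Big(\frac pN-\Big(\frac pN-q\Big)_+\Big)\ge k-2.\qedhere
\]
\end{proof}

The set $A_{k-1}$ arises from $A_k$ by deleting a uniformly random element. Applying the lemma for $k=n,\dots,t+1$ gives the next bound.

\begin{corollary}\label{cor:sample}
For all $t\in[n]$, we have $\Ex[\opt(A_t)]\ge\frac{t(t-1)}{n(n-1)}\opt$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
By~\eqref{eq:hire}, a round $t$ with $s<t<n$ contributes $\frac s{t(t-1)}\Ex[\opt(A_t)]$ to the utility of $\sender$. This also holds for an ordinal sender, with $\xi$ the indicator of $c_\sender$: if $c_\sender\in A_t$ the mechanism uses exactly this $\xi$, and otherwise $\opt(A_t)=0$. By Corollary~\ref{cor:sample}, the contribution is at least $\frac s{n(n-1)}\opt$.

Round $n$ contributes $\frac s{n-1}\cdot\frac1n\sum_i\xi_i$, which is also at least $\frac s{n(n-1)}\opt$. The total is at least $\frac{s(n-s)}{n(n-1)}\opt$.
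\end{proof}

We now show that no mechanism is asymptotically better.

\begin{theorem}\label{thm:upper}
In the secretary scenario without disclosure, every persuasive mechanism has ratio at most $\frac14+O\big(\sqrt{\log\log n/\log n}\big)$, for both cardinal and ordinal senders.
\end{theorem}

Let $n$ be large, and let $D$ be the largest integer such that $L=D^2$ satisfies $L^L\le n^{1/4}$. Then $D=\Theta(\sqrt{\log n/\log\log n})$. For $k\in[L]$ put $g_k=L^{k-L-1}$, so that $n^{-1/4}\le g_k\le1/L$. For $J,K\in[L]$, instance $I(J,K)$ consists of the following candidates.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
& $a_j$ for $j\in[J]$ & $b_k$ for $k\in[K]$ & $n-J-K$ fillers\\ \hline
$\rho$ & $0$ & $1+g_k$ & $1$\\ \hline
$\xi$ & $L^j$ & $0$ & $0$
\end{tabular}
\end{center}
The average of $\rho$ is at most $1$. So the lottery with probability $g_K/(1+g_K)$ on $a_J$ and the rest on $b_K$ is feasible, and
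\begin{equation}\label{eq:hardopt}
\opt\ge\frac{g_K}{1+1/L}\quad\text{(ordinal)},\qquad\qquad\opt\ge\frac{L^Jg_K}{1+1/L}\quad\text{(cardinal)}.
\end{equation}

Fix a persuasive mechanism, and write $\Pr_{J,K}$ for probabilities in $I(J,K)$. Define
\begin{align*}
X_{J,K}(t)&=\Pr\nolimits_{J,K}[T=t,\ \theta_t=a_J],& Y_{J,K}(t)&=\Pr\nolimits_{J,K}[T=t,\ \theta_t=b_K],\\
Z_{J,K}(t)&=\Pr\nolimits_{J,K}\big[T=t,\ \theta_t\in\{a_1,\dots,a_J\}\big].
\end{align*}
Let $m=\lceil\sqrt n\,\rceil$ and $n'=n-m$, and note that $m\ge2L+2$. The last $m$ rounds will be negligible. For $t\le n'$ put
\[
\tau_t=\frac{t+2L}n<1,\qquad h_t=\tau_t+\frac1D .
\]
Since $(1-\tau_t)^D\le1/(1+D\tau_t)$, we have
\begin{equation}\label{eq:geometric}
\sum_{d=0}^{D-1}(1-\tau_t)^d=\frac{1-(1-\tau_t)^D}{\tau_t}\ge\frac1{h_t}.
\end{equation}

We couple all instances. Take one random order of $a_1,\dots,a_L$, $b_1,\dots,b_L$ and $n-2L$ fillers, and one sequence of coin flips for the mechanism. In $I(J,K)$, each $a_j$ with $j>J$ and each $b_k$ with $k>K$ is shown as a filler.

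\begin{lemma}\label{lem:coupling}
Let $j\le J$, $k\le K$, $d=(J-j)+(K-k)$ and $t\le n'$. Let $E$ be an event determined by the first $t$ rounds of the run on $I(j,k)$. Given $E$, with probability at least $(1-\tau_t)^d$ the $d$ additional non-fillers of $I(J,K)$ all arrive after round $t$. In that case the two runs agree in the first $t$ rounds.
\end{lemma}

\begin{proof}
The run on $I(j,k)$ is determined by the coin flips and the positions of its own non-fillers. Condition on these, and place the $d$ additional candidates one at a time. Each takes a uniformly random free position. There are at most $n$ free positions, and at least $n-t-2L$ of them lie after round $t$.
\end{proof}

The next lemma is the only place where persuasiveness is used. It bounds the success of $\sender$ in a round by the probability that $\receiver$ gets her own favorite in that round.

\begin{lemma}\label{lem:payment}
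For all $J,K\in[L]$ and $t\le n'$,
\begin{equation}\label{eq:payment}
Z_{J,K}(t)\le g_K\Big(Y_{J,K}(t)+\frac2L\Pr\nolimits_{J,K}[T=t]\Big).
\end{equation}
Consequently, for all $K\in[L]$ and $t\le n'$,
\begin{equation}\label{eq:first}
\sum_{J=1}^{L-D}\frac{X_{J,K}(t)}{g_K}\le h_t\sum_{J=1}^L\Big(Y_{J,K}(t)+\frac2L\Pr\nolimits_{J,K}[T=t]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider $I(J,K)$. As $g_k\le g_K/L$ for $k<K$,
\[
\Ex[\rho(\theta_t)-1;T=t]\le-Z_{J,K}(t)+g_KY_{J,K}(t)+\frac{g_K}L\Pr[T=t].
\]
Given the first $t$ rounds, $\theta_n$ is uniform among at least $m$ candidates, of which at most $L$ have $\rho<1$. Hence
\[
\Ex[1-\rho(\theta_n);T=t]\le\frac Lm\Pr[T=t]\le\frac{g_K}L\Pr[T=t],
\]
where we used $L^2\le n^{1/4}\le mg_K$. The two left sides have a nonnegative sum by~\eqref{eq:criterion}. This proves~\eqref{eq:payment}.

By Lemma~\ref{lem:coupling}, $Z_{J,K}(t)\ge\sum_{j\le J}(1-\tau_t)^{J-j}X_{j,K}(t)$. Sum this over $J\in[L]$. By~\eqref{eq:geometric}, each $X_{j,K}(t)$ with $j\le L-D$ gets a coefficient of at least $1/h_t$. Together with~\eqref{eq:payment}, this gives~\eqref{eq:first}.
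\end{proof}

It remains to bound the right side of~\eqref{eq:first}. This is a secretary problem on the candidates $b_k$, in which a success in round $t$ is worth $h_t\approx t/n$. Let $\kappa=1-2L/m$.

\begin{lemma}\label{lem:quarter}
For every $J\in[L]$,
\[
\sum_{t\le n'}h_t\sum_{K=1}^{L-D}Y_{J,K}(t)\le L\cdot\frac{(1+1/D)^2}{4\kappa}.
\]
\end{lemma}

\begin{proof}
Let $k<K$ and $u<t\le n'$. Apply Lemma~\ref{lem:coupling} to the event $\{T=u,\ \theta_u=b_k\}$ in $I(J,k)$. Given this event, and given that $b_{k+1},\dots,b_K$ arrive after round $u$, the position of $b_K$ is uniform on $\{u+1,\dots,n\}$ by symmetry. Since $(1-\tau_u)/(n-u)\ge\kappa/n$, we obtain
\[
\Pr\nolimits_{J,K}[T=u,\ \theta_u=b_k,\ \theta_t=b_K]\ge\frac{(1-\tau_u)^{K-k}}{n-u}Y_{J,k}(u)\ge\frac\kappa n(1-\tau_u)^{K-k-1}Y_{J,k}(u).
\]
For fixed $t$ and $K$, these events and the event $\{T=t,\ \theta_t=b_K\}$ are disjoint. All of them lie in $\{\theta_t=b_K\}$, which has probability $1/n$. Thus
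\[
nY_{J,K}(t)+\kappa\sum_{u<t}\sum_{k<K}(1-\tau_u)^{K-k-1}Y_{J,k}(u)\le1 .
\]
Average over $K\in[L]$ and use~\eqref{eq:geometric} and $\kappa\le1$. The numbers $z_t=\frac\kappa{Lh_t}\sum_{K\le L-D}Y_{J,K}(t)\ge0$ then satisfy
\begin{equation}\label{eq:lp}
nh_tz_t+\sum_{u<t}z_u\le1\qquad\text{for all }t\le n',
\end{equation}
and we have to show that $\sum_{t\le n'}h_t^2z_t\le(1+1/D)^2/4$.

Let $H=h_{n'}\le1+1/D-2/n$ and $\ell(h)=(2h-H)_+$. Multiply~\eqref{eq:lp} by $\ell(h_t)/n$ and sum over $t\le n'$. The function $\ell$ is nondecreasing and $h_{t+1}-h_t=1/n$, so the coefficient of $z_t$ is
\[
h_t\ell(h_t)+\frac1n\sum_{t<u\le n'}\ell(h_u)\;\ge\;h_t\ell(h_t)+\int_{h_t}^H\ell(h)\,dh\;=\;\max\{h_t^2,\,H^2/4\}\;\ge\;h_t^2 .
\]
The right side of the sum is
\[
\frac1n\sum_{t\le n'}\ell(h_t)\le\int_{H/2}^{H+1/n}(2h-H)\,dh=\Big(\frac H2+\frac1n\Big)^2\le\frac{(1+1/D)^2}4.\qedhere
\]
\end{proof}

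\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sum~\eqref{eq:first} over $K\le L-D$ and $t\le n'$. By Lemma~\ref{lem:quarter} and $h_t\le2$,
\[
\sum_{J,K\le L-D}\ \sum_{t\le n'}\frac{X_{J,K}(t)}{g_K}\le L^2\,\frac{(1+1/D)^2}{4\kappa}+4L .
\]
There are $L^2(1-1/D)^2$ pairs $(J,K)$ in this sum, and $\kappa=1-O(1/L)$. So one pair satisfies
\[
\sum_{t\le n'}X_{J,K}(t)\le g_K\Big(\frac14+O(1/D)\Big).
\]
Consider this instance. The probability that some $a_j$ arrives after round $n'$ is at most $Lm/n=O(g_K/L)$. Hence $a_J$ is hired with probability at most $g_K(1/4+O(1/D))$. With~\eqref{eq:hardopt}, this proves the theorem for an ordinal sender.

Summing~\eqref{eq:payment} over $t\le n'$ and adding the last $m$ rounds shows that some $a_j$ is hired with probability $O(g_K)$. Each $a_j$ with $j<J$ is worth at most $L^{J-1}$ to $\sender$. A cardinal sender therefore gets at most $L^Jg_K\big(1/4+O(1/D)+O(1/L)\big)$, and~\eqref{eq:hardopt} completes the proof.
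\end{proof}

The ties in these instances are not essential. If all values must be distinct, perturb the $2L$ non-fillers slightly, and draw the fillers as a random subset of a fixed pool of $n$ distinct perturbed fillers. A mechanism for such instances can be run on ours by giving each arriving filler a random unused identity from the pool. It satisfies~\eqref{eq:criterion} up to an arbitrarily small multiple of $\Pr[T=t]$. This changes only the constant $2$ in~\eqref{eq:payment}, and the utilities in~\eqref{eq:hardopt} change by arbitrarily little.

\subsection{Basic Scenario with Disclosure}\label{sec:disclosure}

Here $\sender$ knows the instance, and both agents know which candidates are still to come. An upper bound of $1/2+o(1)$ is proved in~\cite{HHS}. We first note that the instance used there gives an explicit error term.

\begin{proposition}\label{prop:half}
In the basic scenario with disclosure, every persuasive mechanism has ratio at most $\frac12+\frac1n$.
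\end{proposition}

\begin{proof}
Let $(\rho_1,\xi_1)=(\frac{n-2}{n-1},1)$ and $(\rho_2,\xi_2)=(0,0)$, and let all other pairs be $(1,0)$. Then $\rho_1=\mu([n])$, so $\opt=1$.

Candidate $1$ precedes candidate $2$ with probability $1/2$. For $t<n$, candidate $2$ arrives in round $t$ and candidate $1$ later with probability $\frac{n-t}{n(n-1)}$. If $\receiver$ rejects candidate $2$ in this situation, she can secure the average of the remaining $n-t$ values by waiting for $\theta_n$. Obedience can match this only if candidate $1$ is hired with conditional probability at most $1/(n-t)$. So the utility of $\sender$ is at most $\frac12+\sum_{t<n}\frac1{n(n-1)}=\frac12+\frac1n$.
\end{proof}

The Shrinking Pareto mechanism of~\cite{HHS} recommends the current candidate with its probability in the Pareto lottery of the remaining set. With disclosure, however, the incentive constraint of a round is homogeneous in these probabilities, so they need not sum to $1$. Algorithm~\ref{alg:rescaled} scales them up as far as possible.

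\begin{algorithm}[t]
\caption{Rescaled Pareto Mechanism}\label{alg:rescaled}
\DontPrintSemicolon
\KwIn{Valuation pairs $(\rho_i,\xi_i)_{i\in[n]}$}
$C\leftarrow[n]$\;
\For{$t=1$ to $n$}{
$x\leftarrow$ Pareto lottery of $C$, and $y\leftarrow x/\max_ix_i$\;
With probability $y_{\theta_t}$ signal $\HIRE$ and stop; otherwise signal $\NOHIRE$ and set $C\leftarrow C-\theta_t$\;}
\tcp{after stopping, all further signals are $\NOHIRE$}
\end{algorithm}

\begin{lemma}
The Rescaled Pareto mechanism is persuasive in the basic scenario with disclosure.
\end{lemma}

\begin{proof}
If round $n$ is reached, $C$ is a singleton and $y_{\theta_n}=1$. So exactly one $\HIRE$ signal is sent. For $t<n$, condition on $\mathcal H_t$ and $T\ge t$, and let $C$ be the remaining set, of size $k$. The expectation in~\eqref{eq:criterion} becomes
\[
\frac1k\sum_{i\in C}y_i\big(\rho_i-\mu(C-i)\big)=\frac1{k-1}\sum_{i\in C}y_ir_i .
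\]
This is nonnegative because $y$ is a positive multiple of a feasible lottery.
\end{proof}

\begin{theorem}\label{thm:rescaled}
For every $n$, the Rescaled Pareto mechanism has ratio at least $1/2$ in the basic scenario with disclosure, for both cardinal and ordinal senders.
\end{theorem}

We need a variant of Lemma~\ref{lem:deletion} that accounts for the chance that the arriving candidate is hired.

\begin{lemma}\label{lem:weighted}
Let $|C|=k\ge2$, let $x$ be the Pareto lottery of $C$, and let $y=x/\max_ix_i$. Then
\begin{equation}\label{eq:weighted}
2\,y\cdot\xi+\sum_{i\in C}(1-y_i)\opt(C-i)\ge k\cdot\opt(C).
\end{equation}
\end{lemma}

\begin{proof}
For a point mass this follows from~\eqref{eq:point}. Otherwise, scale so that $\opt(C)=1$, and let $\beta=\min\{p,q\}/\max\{p,q\}$. Then $y\cdot\xi=1+\beta$. Let $\Delta$ be the left side of~\eqref{eq:weighted} minus the right side. By Lemma~\ref{lem:estimates},
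\[
\Delta\ge2\beta+(1-y_a)f_a+(1-y_b)f_b+\lambda\,\frac{p-q}N-\lambda W-wU .
\]
\begin{description}
\item[Case $p\ge q$:] Here $y_a=\beta$ and $y_b=1$. Since $f_a\le1$, we have $2\beta+(1-\beta)f_a\ge f_a$, and~\eqref{eq:a} gives
\[
\Delta\ge\lambda(R-q-W)+\lambda\Big(\frac{p-q}N-\Big(\frac pN-q\Big)_+\Big).
\]
The first term is nonnegative because $W\le(R-p)_+\le R-q$. The second is nonnegative because $(p-q)/N$ is at least $0$ and at least $p/N-q$.

\item[Case $p<q$:] Here $y_a=1$ and $y_b=\beta$. Put $G=2\beta+(1-\beta)f_b$. Then $G\ge f_b\ge(W+q/N)/R$ by~\eqref{eq:b}. We also have $G\ge U$. Indeed, if $U>0$, then $f_b\ge q/(p+q)=1/(1+\beta)\ge1-\beta$, so $G\ge1+\beta^2\ge U$. Therefore
\[
\Delta\ge G-\lambda\Big(W+\frac qN\Big)-wU\ge G-\lambda RG-wG=0.\qedhere
\]
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rescaled}]
As $\sender$ knows the instance, the ordinal case is the cardinal one with $\xi$ the indicator of $c_\sender$. Let $V(C)$ be her expected utility when the mechanism starts from the remaining set $C$. We show $V(C)\ge\opt(C)/2$ by induction on $k=|C|$. For $k=1$ we have $V(C)=\opt(C)$. For $k\ge2$, the induction hypothesis and Lemma~\ref{lem:weighted} give
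\[
V(C)=\frac1k\sum_{i\in C}\big(y_i\xi_i+(1-y_i)V(C-i)\big)\ge\frac1{2k}\Big(2\,y\cdot\xi+\sum_{i\in C}(1-y_i)\opt(C-i)\Big)\ge\frac{\opt(C)}2 .
\]
Taking $C=[n]$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFT26}
E.~Balkanski, J.~Chatzitheodorou, D.~Fotakis, and T.~Tolias.
The knapsack secretary problem is strictly harder than matroid secretary.
arXiv:2607.22840, 2026.

\bibitem{BHHS24}
P.~Braun, N.~Hahn, M.~Hoefer, and C.~Schecker.
Delegated online search.
\emph{Artificial Intelligence}, 334:104171, 2024.

\bibitem{BJS14}
N.~Buchbinder, K.~Jain, and M.~Singh.
Secretary problems via linear programming.
\emph{Mathematics of Operations Research}, 39(1):190--206, 2014.

\bibitem{DX16}
S.~Dughmi and H.~Xu.
Algorithmic Bayesian persuasion.
In \emph{Proc.\ STOC}, 2016.

\bibitem{Dynkin63}
E.~B.~Dynkin.
The optimum choice of the instant for stopping a Markov process.
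\emph{Soviet Mathematics Doklady}, 4:627--629, 1963.

\bibitem{HHS}
N.~Hahn, M.~Hoefer, and R.~Smorodinsky.
The secretary recommendation problem.
arXiv:1907.04252, 2019. Journal version in \emph{Games and Economic Behavior}, 134:199--228, 2022. Statements are quoted from the arXiv version.

\bibitem{HHS20}
N.~Hahn, M.~Hoefer, and R.~Smorodinsky.
Prophet inequalities for Bayesian persuasion.
In \emph{Proc.\ IJCAI}, 2020.

\bibitem{Huang26}
Z.~Huang.
Settling the matroid secretary problem.
arXiv:2609.30421, 2026.

\bibitem{KG11}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem{KRTV13}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
In \emph{Proc.\ ESA}, 2013.

\end{thebibliography}

\end{document}
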